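# A short proof of Llarull rigidity for $L^\infty$ metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wang–Xie scalar curvature rigidity theorem for $L^\infty$ metrics. We work directly on the incomplete regular part. The index theorem on closed manifolds produces a solution of a Dirac equation with a small potential that blows up at the singular set. The inequalities of Kato and Hardy force this solution to vanish unless the curvature inequality is an equality. The proof applies to every closed singular set of Hausdorff dimension less than $n-3+2/n$.

## 1. Introduction

Throughout, $M$ is a closed connected spin manifold of dimension $n\ge3$, $S\subset M$ is closed, and $X=M\setminus S$. We consider:

- an $L^\infty$ metric $g$ that is smooth off $S$, that is, a smooth metric on $X$ with $C^{-1}g_0\le g\le Cg_0$ for a smooth metric $g_0$ on $M$;
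- a Lipschitz map $f\colon M\to\mathbb S^n$ of nonzero degree to the unit sphere, smooth on $X$.

Let $\lambda_1,\dots,\lambda_n\geq 0$ be the singular values of $df$ with respect to $g$, so that $|\wedge^2df|=\max_{i\ne j}\lambda_i\lambda_j$. The distance $d_g$ is the infimum of $g$-lengths of paths in $X$, extended continuously to $M$ (see Lemma 4).

**Theorem.** *Suppose that $\dim_H S<n-3+\frac2n$ and*

$$\mathrm{Sc}_g\ \ge\ n(n-1)\,|\wedge^2df|\qquad\text{on }X.\tag{1}$$

*Then there is a constant $\lambda>0$ such that $f^*g_{\mathbb S^n}=\lambda^2g$ on $X$ and*

$$d_{\mathbb S^n}(f(x),f(y))=\lambda\, d_g(x,y)\qquad\text{for all }x,y\in M.$$

### Previous results

The smooth case goes back to Llarull [Ll] and, for the scale-invariant condition (1), to Listing [Li]. Chu, Lee and Zhu [CLZ] proved Llarull's theorem for $L^\infty$ metrics with finitely many singular points.

Wang and Xie [WX, Theorem 1.3] obtained the conclusion of the Theorem from (1) under two further hypotheses:

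- $S$ is a bi-Lipschitz embedded finite simplicial complex of codimension $k\ge\frac n2+1$;
- $S=f^{-1}(\Sigma)$ for a complex $\Sigma\subset\mathbb S^n$ of codimension at least three with the "wrapping property".

Since $k$ is an integer greater than $2$, such an $S$ has $\dim_HS\le n-3$. So the Theorem contains their result in full.

The strongest earlier result I know is due to Jian Wang, Jinmin Wang and Xie [WWX, Theorems 1.3 and 5.2]. They prove Llarull rigidity for simplicial singular sets of codimension at least three, without the wrapping property. On tori they also treat general closed singular sets of small Hausdorff dimension, under a condition on fundamental groups. The codimension threshold $3-2/n$ appears, for Assouad dimension, in the positive scalar curvature obstructions of Bi and Zhu [BZ].

### What is new

The main contribution is the proof. The proofs in [WX] and [WWX] both pass through four stages:

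1. A first conformal change, controlled by De Giorgi–Nash–Moser theory, makes the curvature inequality uniformly strict.
2. A second conformal change, controlled by Green function or potential estimates, makes $X$ complete. In [WWX] this requires a weighted scalar curvature with a quantitative lower bound near $S$.
3. The map is deformed near $S$.
4. A relative index theorem is applied on the complete manifold.

None of these stages occurs here. We use index theory only on closed manifolds, and elliptic regularity only for smooth coefficients. The singular set is handled by one explicit weight $\rho$ (Section 2), which plays the role of $1/\operatorname{dist}(\cdot,S)$.

The key observation is the identity (7). It gives the bound $\int\rho|\psi|^2<\infty$ for a spinor solving a Dirac equation with potential $t\rho$, *without any curvature information*. We can therefore smooth $g$ and $f$ crudely to construct such a spinor (Section 3). The same bound justifies integrating the Bochner inequality on $X$, and for small $t$ Hardy's inequality absorbs the potential (Section 4).

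As a by-product, $S$ needs no simplicial structure. To my knowledge, the Theorem is new for general closed sets.

### Tools and credit

We use the Atiyah–Singer theorem and the Lichnerowicz formula, stated as (4) and (5) below. We also use textbook facts such as interior elliptic estimates and the Poincaré inequality.

Deforming Llarull's operator by Clifford multiplication with a vector field on the sphere is an idea of Zhang [Z]; see also [CZ]. The weight is built from an Evans-type potential [E]. The refined Kato inequality is well known [CGH], and we prove the version we need. The odd-dimensional step is an elementary case of "index equals spectral flow" [APS]. For $\mu$-bubbles, a Hardy inequality is used to absorb a singular potential in [B], following [O]. Section 5 follows the outline of the equality case in [WX], with a complete proof.

**Conventions.** We write $\Delta=\operatorname{div}\operatorname{grad}$. Adding a point to $S$ if necessary, we assume $S\neq\emptyset$. Fix a number $s$ with

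$$3-\tfrac2n<s<\min\{3,\ n-\dim_HS\}.\tag{2}$$

In particular $s>2$. Put

$$W=\mathrm{Sc}_g-\sum_{i\ne j}\lambda_i\lambda_j .$$

This function is continuous on $X$, and $W\ge0$ by (1). Sections 2–4 show that $W\equiv0$.

## 2. The weight

**Lemma 1.** *There is a smooth function $\rho>0$ on $X$ with the following properties.*

*(a) $\rho\to\infty$ at $S$, and $\rho\in L^s(X)$.*

*(b) There are $\zeta_j\in C_c^\infty(X;[0,1])$, eventually equal to $1$ on each compact subset of $X$, with $|d\zeta_j|\le C\rho$.*

*(c) With $P=\rho+\rho^2+|d\rho|$, we have*

$$\int_XPv^2\le C\int_X\big(|dv|^2+v^2\big)\qquad\text{for all }v\in C_c^\infty(X).$$

*Proof.* The statement is unchanged if $g$ is replaced by a uniformly equivalent metric. So we embed $M$ in some $\mathbb R^N$ and use the induced metric in this proof.

Choose $a$ with $\dim_HS<a<n-s$. For each $k\ge1$, cover $S$ by finitely many open balls centred on $S$ whose radii satisfy $\sum r^a\le2^{-k}$. List the balls of all these covers as $B(y_i,r_i)$, and define on $X$

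$$I_b(x)=\sum_i r_i^a\,|x-y_i|^{-b}\quad(b\ge0),\qquad\rho=\frac{I_{a+1}}{I_a}.$$

Each $I_b$ is smooth and positive on $X$, with $|dI_b|\le bI_{b+1}$. Moreover $I_0\le1$, and $I_b\in L^1$ for $b<n$. Each cover contributes at least $1$ to $I_a$ on a neighbourhood of $S$. Hence $I_a\to\infty$ at $S$, and in particular $\inf I_a>0$.

By Hölder's inequality, $\log I_b$ is convex in $b$. Therefore

$$I_a^{1/a}\le\rho,\qquad\rho^2\le\frac{I_{a+2}}{I_a},\qquad\rho^s\le\frac{I_{a+s}}{I_a}.$$

The first and third inequalities give (a).

For (b), take $\zeta_j=\eta(\log I_a-j)$, where $\eta\colon\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$, and equal to $0$ on $[1,\infty)$. The bound follows from $|d\log I_a|\le a\rho$.

For (c), note that $|d\rho|\le(a+1)I_{a+2}/I_a+a\rho^2$ and $\inf\rho>0$. Thus $P\le CI_{a+2}/I_a$.

For $y\in M$, put $r(x)=|x-y|$. The vector $\Delta x$ is normal to $M$, and the normal component of $x-y$ is $O(r^2)$. So $\Delta r^2=2n+2\langle\Delta x,x-y\rangle=2n+O(r^2)$, uniformly in $y$. Since $|dr|\le1$,

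$$-\Delta r^{-a}\ge a(n-a-2)\,r^{-a-2}-Cr^{-a}.$$

Here $n-a-2>0$. Summing over the points $y_i$ gives $P\le C(1-\Delta I_a/I_a)$. Finally, integration by parts gives

$$\int\frac{-\Delta I_a}{I_a}\,v^2=\int\Big(2v\langle dv,d\log I_a\rangle-v^2|d\log I_a|^2\Big)\le\int|dv|^2.\qquad\blacksquare$$

## 3. Existence of a spinor

### The operators

Let $m$ be the even number in $\{n,n+1\}$. We use a smooth loop of $1$-Lipschitz maps $H_\theta\colon\mathbb S^n\to\mathbb S^m$, with $\theta\in\mathbb S^1=\mathbb R/2\mathbb Z$.

If $n$ is even, let $H_\theta=\mathrm{id}$; the parameter $\theta$ can then be ignored. If $n$ is odd, fix $x_0\in\mathbb S^n$ and a smooth function $\alpha\colon\mathbb S^1\to[0,\pi]$ equal to $0$ near $0$ and to $\pi$ near $1$. Put

$$H_\theta(x)=\begin{cases}(x\sin\alpha(\theta),\ \cos\alpha(\theta)),&0\le\theta\le1,\\ (x_0\sin\alpha(\theta),\ \cos\alpha(\theta)),&1\le\theta\le2.\end{cases}$$

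In this case $H\colon\mathbb S^n\times\mathbb S^1\to\mathbb S^{n+1}$ has degree $\pm1$.

Since $f$ is Lipschitz and $S$ has measure zero, the compact set $T=\bigcup_\theta H_\theta(f(S))$ has measure zero in $\mathbb S^m$. So it misses a point. The complement of a point is parallelizable, so we can fix a smooth vector field $V$ on $\mathbb S^m$ with $|V|\le1$ everywhere and $|V|=1$ near $T$.

Let $E=E^+\oplus E^-$ be the spinor bundle of $\mathbb S^m$, with Clifford multiplication $\bar c$ and grading operator $\tau$. Let $\mathcal S$ be the spinor bundle of $g$, with Clifford multiplication $c$. Given $\theta$, put $F=H_\theta\circ f$. Let $D$ be the Dirac operator on the ordinary tensor product $\mathcal S\otimes F^*E$, and set

$$A=1\otimes\bar c(V\circ F).$$

Then $\tau$ commutes with $D$ and anticommutes with $A$. Since $[D,A]=\sum_ic(e_i)\otimes\bar c(\nabla_{dF(e_i)}V)$, we have

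$$A^*=-A,\qquad|A\psi|=|V\circ F|\,|\psi|,\qquad|[D,A]|\le C.\tag{3}$$

Here $C$ depends only on $n$, $V$ and $\sup|df|_g$.

We need two standard facts.

**Index formula** [LM, Chapter III, §§11 and 13]. If $Y$ is a closed Riemannian spin $m$-manifold and $G\colon Y\to\mathbb S^m$ is smooth, then the twisted chiral Dirac operators satisfy

$$\operatorname{ind}D^+_{G^*E^+}-\operatorname{ind}D^+_{G^*E^-}=\pm2\deg G.\tag{4}$$

**Lichnerowicz formula** [LM, Theorem II.8.17], [Ll]. At a point, choose orthonormal vectors $e_i$ and $\bar e_i$, $1\le i\le n$, with $dF(e_i)=\mu_i\bar e_i$ and $\mu_i\ge0$. Then

$$D^2=\nabla^*\nabla+\tfrac14\mathrm{Sc}_g+\tfrac14\sum_{i\ne j}\mu_i\mu_j\,c(e_i)c(e_j)\otimes\bar c(\bar e_j)\bar c(\bar e_i).\tag{5}$$

The Clifford products in (5) are unitary, and the singular values of $dF$ are at most those of $df$. Hence

$$\tfrac12\Delta|\psi|^2\ \ge\ |\nabla\psi|^2+\tfrac14W|\psi|^2-|D^2\psi|\,|\psi|\qquad\text{on }X.\tag{6}$$

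### The existence statement

The next proposition uses no curvature assumption.

**Proposition 2.** *Let $\phi\ge0$ be a smooth function on $X$ that tends to $\infty$ at $S$. Then for some $\theta$ there is a smooth section $\psi\not\equiv0$ of $\mathcal S\otimes F^*E$ over $X$ with*

$$D\psi+\phi A\psi=0,\qquad\int_X\phi|\psi|^2<\infty.$$

*Proof.* **Step 1: smooth data.** Suppose first that $g$, $f$ and $\phi$ are replaced by smooth data on all of $M$, with $\deg f\neq0$. We show that the self-adjoint elliptic operator $B_\theta=\tau(D+\phi A)$ has nonzero kernel for some $\theta$.

If $n$ is even, $B_\theta$ is odd for the product grading of $\mathcal S\otimes f^*E$. Terms of order zero do not affect the index. So its graded index is $\pm2\deg f\ne0$ by (4).

If $n$ is odd, put $G(x,\theta)=H_\theta(f(x))$. For $\varepsilon>0$, consider the elliptic operator $B+\varepsilon\nabla_\theta$ on $\mathcal S\otimes G^*E$ over $M\times\mathbb S^1$, where $B$ acts as $B_\theta$ on each slice. Up to terms of order zero, it equals $D+\varepsilon\nabla_\theta$ on the $E^+$ part and $-(D+\varepsilon\nabla_\theta)^*$ on the $E^-$ part. Now $D+\varepsilon\nabla_\theta$ is the twisted chiral Dirac operator of $g+\varepsilon^{-2}d\theta^2$. So $B+\varepsilon\nabla_\theta$ has index $\pm2\deg f\neq0$ by (4).

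Suppose every $B_\theta$ were invertible. By compactness, $\|B\psi\|\ge\delta\|\psi\|$ for some $\delta>0$. The commutator $[B,\nabla_\theta]$ has order zero, so

$$\|(B\pm\varepsilon\nabla_\theta)\psi\|^2\ge\|B\psi\|^2\pm\varepsilon\langle[B,\nabla_\theta]\psi,\psi\rangle\ge(\delta^2-C\varepsilon)\|\psi\|^2.$$

For small $\varepsilon$, both $B+\varepsilon\nabla_\theta$ and its adjoint would be injective. This contradicts the nonzero index.

**Step 2: smoothing.** Return to the given data. The compact sets $K_j=\{\phi\le j\}$ exhaust $X$. Choose $\chi_j\in C_c^\infty(X;[0,1])$ equal to $1$ on $K_j$. Mollifying $f$, choose smooth maps $\tilde f_j\colon M\to\mathbb R^{n+1}$ with

$$|d\tilde f_j|\le C,\qquad|\tilde f_j-f|\le j^{-1}\big(1+\sup|d\chi_j|\big)^{-1}.$$

For $j\ge2$, put

$$g_j=\chi_jg+(1-\chi_j)g_0,\qquad\phi_j=\chi_j\phi+(1-\chi_j)j,\qquad f_j=\frac{\chi_jf+(1-\chi_j)\tilde f_j}{|\chi_jf+(1-\chi_j)\tilde f_j|}.$$

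These data are smooth on $M$ and agree with $g,\phi,f$ on $K_j$. Outside $K_j$ we have $\phi_j\ge j$. Moreover $|df_j|_{g_j}\le C$ and $f_j\to f$ uniformly, so $\deg f_j=\deg f$ for large $j$.

Step 1 gives parameters $\theta_j$ and spinors $\psi_j$ with

$$D_j\psi_j+\phi_jA_j\psi_j=0,\qquad\int_M|\psi_j|^2=1.$$

Here the operators and integrals are those of $g_j$, $f_j$ and $\theta_j$.

**Step 3: no mass escapes to $S$.** Since $D_j$ is self-adjoint and $A_j$ is skew-adjoint,

$$2\int_M\phi_j|A_j\psi_j|^2=-2\operatorname{Re}\int_M\langle D_j\psi_j,A_j\psi_j\rangle=-\int_M\langle\psi_j,[D_j,A_j]\psi_j\rangle.\tag{7}$$

By (3), the right side is bounded independently of $j$. For large $j$, we have $|A_j\psi_j|=|\psi_j|$ on a fixed open neighbourhood of $S$. Outside that neighbourhood, $\phi_j=\phi$ is bounded. Hence there is $C_0>0$ with

$$\int_M\phi_j|\psi_j|^2\le C_0\qquad\text{for all large }j.$$

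For $j\ge2C_0$, we have $\phi_j\ge2C_0$ outside the compact set $K=\{\phi\le2C_0\}\subset X$. Therefore $\int_K|\psi_j|^2\ge\frac12$.

Pass to a subsequence with $\theta_j\to\theta$, and identify the twisting bundles by parallel transport in $\theta$. On each compact subset of $X$, the coefficients of $D_j+\phi_jA_j$ converge smoothly to those of $D+\phi A$. By interior elliptic estimates, a subsequence of $\psi_j$ converges in $C^\infty_{\rm loc}(X)$ to a solution $\psi$. It satisfies $\int_K|\psi|^2\ge\frac12$, and $\int_X\phi|\psi|^2\le C_0$ by Fatou's lemma. $\blacksquare$

## 4. Vanishing

**Proposition 3.** *Suppose $W\ge0$ and $W\not\equiv0$. Then there is $t>0$ such that, for every $\theta$, each smooth solution of*

$$D\psi+t\rho A\psi=0,\qquad\int_X\rho|\psi|^2<\infty$$

*vanishes identically.*

*Proof.* In this proof, constants are independent of $t\in(0,1]$, of $\theta$ and $\psi$, and of $\varepsilon$ and $\zeta$ below.

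The function $W$ has a positive lower bound on some ball. The Poincaré inequality on the closed connected manifold $(M,g_0)$ therefore gives $\int v^2\le C\int(|dv|^2+Wv^2)$. By Lemma 1(c),

$$\int_XPv^2\le C\int_X\big(|dv|^2+Wv^2\big)\qquad\text{for all }v\in C_c^\infty(X).\tag{8}$$

Set $p=2(s-2)/(s-1)$. By (2), we have $\frac{n-2}{n-1}<p<1$. So we can fix $\beta$ with $1-p<\beta<\frac1{n-1}$.

**A pointwise inequality.** Applying $D$ to the equation gives

$$D^2\psi=-t\,c(d\rho)A\psi-t\rho[D,A]\psi+t^2\rho^2A^2\psi.$$

Hence, by (3),

$$|D\psi|^2+|D^2\psi|\,|\psi|\le CtP|\psi|^2.\tag{9}$$

For $\varepsilon>0$, let $w=(|\psi|^2+\varepsilon)^{1/2}$. At a given point, choose an orthonormal basis with $dw(e_1)=|dw|$. Since $c(e_1)\nabla_1\psi=D\psi-\sum_{i\ge2}c(e_i)\nabla_i\psi$,

$$|dw|\le|\nabla_1\psi|\le|D\psi|+\Big((n-1)\sum_{i\ge2}|\nabla_i\psi|^2\Big)^{1/2}.$$

Because $\beta(n-1)<1$, this gives the refined Kato inequality

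$$(1+\beta)|dw|^2\le|\nabla\psi|^2+C|D\psi|^2.$$

Combine it with (6), (9) and $\frac12\Delta|\psi|^2=w\Delta w+|dw|^2$ to obtain

$$w\Delta w\ge\beta|dw|^2+\tfrac14W|\psi|^2-CtPw^2.$$

Put $u=w^{p/2}$. Then

$$\Delta(u^2)=pw^{p-2}\big(w\Delta w+(p-1)|dw|^2\big),\qquad w^{p-2}|\psi|^2\ge u^2-\varepsilon^{p/2}\ge0.$$

With $\kappa=\min\{4(\beta+p-1)/p,\ p/4\}>0$, it follows that

$$\Delta(u^2)\ge\kappa|du|^2+\kappa W\big(u^2-\varepsilon^{p/2}\big)-CtPu^2.\tag{10}$$

**Integration.** For $\zeta\in C_c^\infty(X)$,

$$\int\zeta^2\Delta(u^2)=-4\int\zeta u\langle d\zeta,du\rangle\le\frac\kappa2\int\zeta^2|du|^2+\frac8\kappa\int u^2|d\zeta|^2.$$

Multiplying (10) by $\zeta^2$ and integrating therefore gives

$$\int\big(|d(\zeta u)|^2+W\zeta^2u^2\big)\le C\int u^2|d\zeta|^2+Ct\int P\zeta^2u^2+C\varepsilon^{p/2}\int W\zeta^2.$$

By (8), the left side is at least $C^{-1}\int P\zeta^2u^2$. Fix $t$ so small that the middle term on the right can be absorbed, and let $\varepsilon\to0$. We obtain

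$$\int P\zeta^2|\psi|^p\le C\int|d\zeta|^2|\psi|^p.\tag{11}$$

Now take $\zeta=\zeta_j$ from Lemma 1(b). The integrand on the right of (11) tends to zero pointwise. It is bounded by a constant times

$$\rho^2|\psi|^p=\big(\rho|\psi|^2\big)^{p/2}\big(\rho^s\big)^{1-p/2}\le\rho|\psi|^2+\rho^s,$$

which is integrable. By dominated convergence, the right side of (11) tends to zero. Since $P>0$, we conclude that $\psi\equiv0$. $\blacksquare$

## 5. Proof of the Theorem

We use the following general position fact.

**Lemma 4.** *Let $Y$ be a closed connected smooth Riemannian $n$-manifold, and let $Z\subset Y$ be closed with $\dim_HZ<n-2$. Then $Y\setminus Z$ is dense and connected, and its length distance is the restriction of the distance of $Y$. If $Y$ is simply connected, so is $Y\setminus Z$.*

*Proof.* Density is clear. Embed $Y$ in $\mathbb R^N$ with tubular projection $\pi$. Then $\dim_H\pi^{-1}(Z)<N-2$.

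Let $\gamma\colon Q\to Y$ be a smooth map of a compact interval or $2$-disc. The set $\{z-\gamma(q):z\in\pi^{-1}(Z),\ q\in Q\}$ has Hausdorff dimension less than $N$. So for almost every small $\xi\in\mathbb R^N$, the map $\pi\circ(\gamma+\xi)$ misses $Z$. These maps converge to $\gamma$ in $C^1$ as $\xi\to0$.

Apply this to a minimizing geodesic between two points of $Y\setminus Z$, and to a disc spanning a smooth loop in $Y\setminus Z$. Since $Y\setminus Z$ is open, the small displacement of the endpoints, or of the loop, takes place inside $Y\setminus Z$. $\blacksquare$

In particular, $X$ is connected and $d_g$ is uniformly equivalent to $d_{g_0}$ on $X$. Hence $d_g$ extends continuously to a metric on $M$.

**Equality holds.** If $W\not\equiv0$, take $t$ from Proposition 3. Proposition 2 with $\phi=t\rho$ then gives a contradiction. So $W\equiv0$. By (1), at each point of $X$ all the products $\lambda_i\lambda_j$ with $i\ne j$ are equal.

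**The map is a local homothety.** The function $v=|\det df|^{(n-2)/(2n)}$ is bounded and continuous on $X$, and smooth on $\Omega=\{v>0\}$. The set $\Omega$ is nonempty by Sard's theorem, since $f$ is onto and $f(S)$ has measure zero.

On $\Omega$ all the $\lambda_i$ are equal, because they are positive and $n\ge3$. Thus, on $\Omega$,

$$f^*g_{\mathbb S^n}=v^{\frac4{n-2}}g,\qquad\mathrm{Sc}_g=n(n-1)\,v^{\frac4{n-2}}.$$

The metric $f^*g_{\mathbb S^n}$ has scalar curvature $n(n-1)$ there. The conformal transformation law

$$-\tfrac{4(n-1)}{n-2}\Delta v+\mathrm{Sc}_g\,v=n(n-1)\,v^{\frac{n+2}{n-2}}$$

then shows that $\Delta v=0$ on $\Omega$.

For $b>0$, the Lipschitz function $\zeta_j^2(v-b)_+$ has compact support in $\Omega$. Testing $\Delta v=0$ against it gives

$$\int_{\{v>b\}}\zeta_j^2|dv|^2\le4\,(\sup v)^2\int_X|d\zeta_j|^2.$$

The right side tends to zero by dominated convergence, since $\rho\in L^s\subset L^2$. Hence $dv=0$ on $\Omega$. A nonempty positive level set of $v$ is therefore open and closed in $X$, so $v$ is a positive constant. After rescaling $g$, the map $f\colon X\to\mathbb S^n$ is a local isometry.

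**The map is a global isometry.** Put $\Sigma=f(S)$ and $Z=f^{-1}(\Sigma)\supset S$. Both sets are compact. We have $\dim_H\Sigma<n-2$ because $f$ is Lipschitz. We also have $\dim_HZ<n-2$ because $f$ is a local diffeomorphism off $S$.

The restriction $f\colon M\setminus Z\to\mathbb S^n\setminus\Sigma$ is a proper local isometry, hence a covering. By Lemma 4, its domain is connected and its target is simply connected. So it is a Riemannian isometry.

For $x,y\in M\setminus Z$, comparing length distances gives

$$d_{\mathbb S^n}(f(x),f(y))\le d_g(x,y)\le d_{(M\setminus Z,\,g)}(x,y)=d_{\mathbb S^n\setminus\Sigma}(f(x),f(y))=d_{\mathbb S^n}(f(x),f(y)).$$

The last equality is Lemma 4. By density and continuity, $d_{\mathbb S^n}(f(x),f(y))=d_g(x,y)$ for all $x,y\in M$. Undoing the rescaling proves the Theorem. $\blacksquare$
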